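# Van der Waals Loop in the Potts-Percolation Model of a Solid with Fluctuating Atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We let the atoms of the Potts-percolation solid move. They form a harmonic square crystal with isotropic elastic constants, and the weight of each bond depends on its own length through a coupling $g$. For $q=3$ and $q=4$ we prove that, for every sufficiently small $g>0$, the isotherm has a van der Waals loop in the thermodynamic limit. At fixed stress the transition is first order, with a volume jump $g^{5+o(1)}$ for $q=3$ and $g^{2+o(1)}$ for $q=4$. The proof combines an expansion of local observables of the critical Potts model with a renormalization group built from conditional expectations.

## I. Introduction

Elasticity can change the order of a phase transition in a solid. Kaufman and Diep [1] studied this in a model of breakable bonds that maps onto the $q$-state Potts model. From hierarchical-lattice calculations and simulations they found that a divergent Potts heat capacity produces a van der Waals loop, and hence a weak first-order transition. They gave all bonds the same length, as in Domb's compressible Ising model [2], and left the effect of length fluctuations open. The heat-capacity exponents $\alpha=1/3$ for $q=3$ and $\alpha=2/3$ for $q=4$ have since been proved [3–5], which confirms their conclusion for uniform lengths.

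Fluctuations can change the answer. In the Baker–Essam lattice, which has no shear rigidity, the transition at fixed force stays continuous [6]. Larkin and Pikin [7] predicted that shear rigidity restores the first-order transition in an isotropic solid, and renormalization-group expansions support this [8]. These arguments assume that short-wavelength phonons only shift the critical point. The rigorous results of Ref. [9] concern couplings that vary sharply with distance. Stability of a planar critical point under weak finite-range interactions has been proved for the Ising model [10].

We prove the Larkin–Pikin prediction for the three- and four-state solids, with all phonons included. The difficulty is one of size. The phonons generate non-integrable dipolar interactions of both signs, which change the free energy at order $g^2$. For $q=3$ the loop involves free energies of order $g^{10}$. We must therefore show that these interactions preserve the critical singularity far beyond the reach of a direct comparison. The main outside input is the recent convergence of Potts interfaces to conformal loop ensembles [11].

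Section II defines the model and states the result. Section III treats the rigid model, Section IV constructs the renormalization group, and Section V derives the equation of state. Section VI concludes.

## II. Model

Take a square torus of $N$ sites and measure energies in units of $k_BT$. Atom $i$ sits at $(1+v/2)i+\mathbf u_i$, where $v$ is the uniform dilation and $\sum_i\mathbf u_i=0$. The bond $e=(i,j)$ has elongation $\epsilon_e=v/2+(\mathbf u_j-\mathbf u_i)\cdot(j-i)$. It is alive if $\omega_e=1$ and broken if $\omega_e=0$. Expanding the bond energy of Ref. [1] to first order in $\epsilon_e$ gives

$$Z=\int d\mathbf u\;e^{-NKv^2/2-H(\mathbf u)}\sum_\omega q^{C(\omega)}\prod_e\big(\sqrt q\,e^{\,t-g\epsilon_e}\big)^{\omega_e}.\tag{1}$$

Here $C(\omega)$ counts clusters, $g$ is the slope of the bond energy, and $t=0$ is the critical point of the rigid lattice.

The energy $H$ is quadratic, has finite range, and has the symmetries of the square lattice. Its dynamical matrix is positive definite for $k\ne0$, and

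$$\mathcal D(k)=G|k|^2I+K\,kk^{T}+O(|k|^4),\tag{2}$$

with bulk modulus $K>0$ and shear modulus $G>0$. An example is given by nearest-neighbor springs together with diagonal springs of half the stiffness.

Let $\mathcal F(v)$ be any subsequential limit of $-N^{-1}\ln Z$. The stress is $\sigma=\mathcal F'(v)$.

**Theorem.** *Fix such a crystal and $q\in\{3,4\}$. For all sufficiently small $g>0$ and all $t$, there is a stress $\sigma_c$ at which $\mathcal F(v)-\sigma_cv$ has more than one minimizer. Let $v_-<v_+$ be the extreme minimizers.*

1. *As $g\to0$, $\;v_+-v_-=g^{2/\alpha-1+o(1)}$.*
2. *$\mathcal F$ is not convex on $[v_-,v_+]$, so the isotherm has a loop.*
3. *For fixed $0\le G'<G$ and small enough $g$, $\mathcal F+G'v^2/2$ is not convex. Thus the modulus falls below $-G'$.*

Put $\delta=g^2$ and $B=\sum_e\omega_e$, and let $\langle\cdot\rangle$ be the critical rigid measure. Integrating out $\mathbf u$ gives, up to a constant,

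$$\mathcal F(v)=\tfrac12Kv^2-p(t-gv/2),\qquad p(t)=\lim\frac1N\ln\big\langle e^{\,tB+\frac\delta2\omega\cdot\mathcal C\omega}\big\rangle .\tag{3}$$

In Fourier variables based at bond midpoints, $\hat{\mathcal C}(0)=0$, and for $k\neq0$

$$\hat{\mathcal C}_{ab}(k)=4\sin\tfrac{k_a}2\sin\tfrac{k_b}2\;\mathcal D^{-1}_{ab}(k).\tag{4}$$

By Eq. (2), $\sum_{ab}\hat{\mathcal C}_{ab}(k)\to1/(K+G)$ as $k\to0$ in any direction. Let $P(t)$ be defined like $p(t)$, with the corresponding zero mode $\delta B^2/[8N(K+G)]$ added to the exponent. Let $P_0$ be the rigid free energy, obtained for $\delta=0$. The theorem will follow from the next statement.

**Proposition 1.** *There are $c>0$ and, for each small $\delta$, a point $t_*$ such that*

$$\Sigma(u):=P(t_*+u)+P(t_*-u)-2P(t_*)=(1+o(1))\,[P_0(u)+P_0(-u)-2P_0(0)]\tag{5}$$

*as $\delta\to0$, uniformly for $\delta^{1/\alpha+c}\le u\le\delta^{9/10}$. In particular $\Sigma(u)=u^{2-\alpha+o(1)}$.*

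## III. Local Observables of the Rigid Model

### A. General remarks

We use the joint measure on Potts spins and bonds [12], which is a Markov field. An *observable* is a function of spins and bonds that is invariant under permutations of the colors. It is *even* if it is invariant under $i\mapsto-i$.

Write $\Lambda_R$ for the box and $\mathbb B_R$ for the disc of radius $R$. Let $E_R$ be the expectation in $\Lambda_R$ given its boundary spins, let $\phi$ be the critical expectation in the plane, and put $E^\circ_R=E_R-\phi$. The supremum norm is $\|\cdot\|$, and $\|h\|_1=\phi|h|$.

Let $S$ be half the number of live bonds at the origin. Let $T$ be the same sum with the vertical bonds counted negatively. The exponents are:

| $q$ | $\kappa$ | $x=\frac{3\kappa}8-1$ | $x_4=\frac{(12-\kappa)(\kappa+4)}{8\kappa}$ | $\alpha=\frac{2-2x}{2-x}$ |
|---|---|---|---|---|
| 3 | 24/5 | 4/5 | 33/20 | 1/3 |
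| 4 | 4 | 1/2 | 2 | 2/3 |

In both cases $2x<x_4$. Fix $2x<x'<x''<x_4$.

**Proposition 2.** *Let $\varepsilon>0$ and $1\le r\le R/2$. Every observable $f$ in $\Lambda_r$ satisfies*

$$\|E_R^\circ f\|\le C_\varepsilon R^\varepsilon(r/R)^{x}\|f\|.\tag{6}$$

*If $f$ is even, then*

$$\|E_R^\circ f-a_R(f)E_R^\circ S\|\le C_\varepsilon R^\varepsilon(r/R)^{x'}\|f\|,\tag{7}$$

*where $a_R(f)$ is the value of $E^\circ_Rf/E^\circ_RS$ when all boundary spins are equal.*

By the quarter-turn symmetry, $\phi(T)=a_R(T)=0$.

A *marked domain* $D\ni0$ is a simply connected domain whose boundary consists of a wired arc and a free arc, one of which may be empty. Its lattice measure is $\phi_D$. Its continuum law $\mathbb P_D$ is that of an SLE$_\kappa$ between the marked points, if there are any, with independent nested CLE$_\kappa$ in the remaining components. Interfaces are oriented with live bonds on the left. We use the following known results.

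**(a) Crossing estimates.** We use the FKG inequality, the box-crossing and mixing bounds [13], and, for $q=3$, crossing bounds in arbitrary quads and the five-arm exponent 2 [14].

**(b) Exponents** [3–5]. The difference $\Delta(R)$ between wired and free bond densities at the center of $\Lambda_R$ is $R^{-x+o(1)}$. Any random-cluster boundary condition on $\Lambda_R$ changes the density on $\Lambda_r$ by a factor $1+O(\Delta(R)/\Delta(r))$. Also $P_0$ is $C^1$, and $P_0''(u)=|u|^{-\alpha+o(1)}$.

**(c) Convergence** [11]. The plane interfaces converge, as collections of curves, to nested CLE$_\kappa$. In lattice polygons whose marked boundaries converge uniformly to a Jordan curve, the Dobrushin interface converges to SLE$_\kappa$.

**(d) SLE.** It is reversible, its complementary components in a Jordan domain are Jordan domains [15], and it has full support [16].

**(e) Radial exploration** [17]. The law $\mathbb P_D$ can be explored toward $0$ so that the conformal radius shrinks by $e^{-s}$ in time $s$, and the law in the remaining marked domain $D_s$ is $\mathbb P_{D_s}$. If $\theta/2\pi$ is the harmonic measure of the wired arc, then

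$$d\theta=\sqrt\kappa\,dW+\tfrac{\kappa-4}2\cot(\theta/2)\,ds,\tag{8}$$

with reflection at $0$ and $2\pi$.

**(f) Several strands.** After the annular exploration described below, the unexplored strands of a CLE, given their pairing, form a multiple SLE with CLEs in the complementary components [18]. For a 2-SLE in a domain containing $\mathbb B_d$, both curves meet $\mathbb B_s$ with probability at most $C(s/d)^{x_4}$ [19].

### B. Reduction to marked domains

Let $O^1$ and $O^0$ be the events that a live circuit, respectively a dual circuit, surrounds $\mathbb B_r$ inside $\mathbb B_{2r}$.

**Lemma 1.** *Let $\nu$ be a random-cluster measure and $Y$ a monotone event of the bonds outside $\mathbb B_{2r}$. The density of $\nu(\cdot|Y)$ with respect to $\nu$ on $\mathbb B_r$ lies between the two ratios $\nu(O^i|Y)/\nu(O^i)$, $i=0,1$.*

*Proof.* Take $Y$ increasing. Conditioning on the innermost live circuit has the same effect outside it as opening every bond inside it. Hence $\nu(Y|\,\omega\text{ on }\mathbb B_r)\le\nu(Y|O^1)$. Dually, it is at least $\nu(Y|O^0)$. Divide by $\nu(Y)$. ∎

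Under $E_R$ the bonds have the wired law, conditioned on the decreasing event that boundary spins of different colors are not connected. A dual circuit screens this event from its interior. The same proof, together with mixing, therefore shows that the law of the bonds in $\mathbb B_{R/3}$ under $E_R$ is at most $C\phi$, for all boundary spins.

For $\rho<\rho'$, reveal the bonds outside $\mathbb B_{\rho'}$. Follow each interface inward from that circle until it returns or reaches $\mathbb B_\rho$. Let $\mathcal N(\rho,\rho')$ be the even number that reach $\mathbb B_\rho$. The unexplored component $D\supset\mathbb B_\rho$ is a flower domain in the sense of Ref. [3]. If $\mathcal N\le2$, it is a marked domain and the conditional law in it is $\phi_D$. This also holds under $E_R$, since a domain with one wired arc cannot join two different outside clusters.

**Lemma 2.** $\phi(\mathcal N(\rho,\rho')\ge4)\le C(\rho/\rho')^{x''}$.

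*Proof.* Explore the CLE with radii $1$ and $2$. Let $d_1\le d_2\le\dots$ be the distances from $0$ to the unexplored strands, capped at $1$.

Fix two strands and condition on the others, which lie at capped distance $d$. Grow the two until they reach $\mathbb B_{d/2}$, and apply (f). At most one pair can get that far, and then $d=d_3$. Thus

$$\Pr(d_2\le s)\le C\,\mathbb E\min\{1,(s/d_3)^{x_4}\}.$$

On the lattice, revealing two crossing clusters leaves closed bonds along their sides. By (a), a third cluster then crosses with probability at most $Cs^c$. In the limit, $\Pr(d_3\le s)\le Cs^c\Pr(d_2\le s)$.

So $z(s)=s^{-x_4}\Pr(d_2\le s)$ obeys $z(s)\le C+C\sum d^{\,c}z(d)$, summed over dyadic $d\in[s,1]$. It is therefore bounded. By (c), the same bound holds on the lattice at each fixed ratio of sufficiently large radii. Mixing allows us to multiply it over separated annuli, with an arbitrarily small loss in the exponent. ∎

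Let $h$ be a function of the bonds in $\mathbb B_r$. Explore from radius $R/4$ to the radii $\rho_j=2^{-j}R/8$. Let $J$ be the first $j$ with $\mathcal N\le2$, and let $D_J$ be the resulting domain. Then

$$E_Rh=\sum_{\rho_j\ge4r}E_R[\phi_{D_j}h;\,J=j]+O\big((r/R)^{x''}\|h\|_1\big),\qquad E_R[J=j]\le C2^{-jx''}.\tag{9}$$

Now let $f$ be an observable in $\Lambda_r$. If $\mathcal N(2r,2^jr)\le2$, at most one cluster meeting $\Lambda_r$ leaves $\mathbb B_{2^jr}$. The color average of $f$ is then determined by the bonds in that disc. Splitting according to the first such $j$ gives

$$E_Rf=\sum_{2^jr\le R/3}E_Rh_j+O\big((r/R)^{x''}\|f\|\big),\qquad\|h_j\|_1\le C2^{-jx''}\|f\|.\tag{10}$$

Here $h_j$ depends on the bonds in $\mathbb B_{2^jr}$ and is even if $f$ is. Since $x''>x$, Eqs. (9), (10) and (b) prove Eq. (6).

### C. Removal of microscopic details

A function of the bonds need not be a function of the macroscopic loops. We show that it can nevertheless be replaced by one. Lengths are now rescaled by $r\to\infty$.

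Call a sequence of lattice marked domains $D_n\supset\mathbb B_4$ *regular* if:

- its boundary curves are precompact in the uniform topology;
- it converges in the Carathéodory sense to a marked domain $D$, and its marked points, if any, stay distinct;
- no point of the plane represents two free prime ends of $D$, or two wired ones.

**Lemma 3.** *Let $D_n$ be regular and $\varepsilon>0$. There is a rational marked polygon $\Omega$, depending only on $D$ and $\varepsilon$, such that the density of $\phi_{D_n}$ with respect to $\phi_{\Omega}$ on $\mathbb B_1$, at the same mesh, is eventually within $\varepsilon$ of $1$.*

*Proof.* We may pass to subsequences. The probabilities of $O^0$ and $O^1$ are monotone in the radii of the annulus. We adjust these radii slightly so that they are continuity points for the countably many limit laws used below.

*Step 1: bays.* Let $\psi_n$ be the conformal maps from the unit disc onto $D_n$, with limit $\psi$. By precompactness, only finitely many boundary points carry an asymptotic oscillation of $\psi_n$ above a given level. By Wolff's lemma, each such point corresponds to a bay behind a crosscut of vanishing diameter.

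For a bay on the free arc, the probability of a live path from this crosscut to a fixed distance tends to zero, by (a). Closing all bonds of the bay therefore changes the probabilities of $O^i$ by $o(1)$. The wired case is dual. By a diagonal argument, we may assume that the boundary converges uniformly on any compact part of either open arc, or on the whole boundary if there are no marked points.

*Step 2: Jordan domains with one boundary condition.* We claim that $\phi_{D_n}(O^i)\to\mathbb P_D(O^i)$. In this step $D$ need not contain the annulus, and the bonds outside $D_n$ take the state of the boundary.

By (d) and (e), the plane CLE has, with positive probability, a loop of the appropriate type that is uniformly close to $\partial D$ and lies inside $D$. The same holds for a loop outside $D$. Conditioning on the outermost such loop gives the wired or free measure inside it, a device also used in Ref. [4]. The two resulting mixtures bound $\phi_{D_n}(O^i)$ from both sides. By (c), they converge to CLEs inside these loops. As the loops approach $\partial D$, Radó's theorem gives the claim.

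*Step 3: Jordan domains with two arcs.* The claim holds here too. Parts attached to the free boundary at a single vertex do not affect the measure on the rest, so we may discard them and apply (c) to the interface. If the interface meets $\mathbb B_1$, both events fail. Otherwise they are decided in the component containing $\mathbb B_1$. That component has one boundary condition and, by (d), a Jordan limit. Apply Steps 1 and 2 to it.

*Step 4: the general case.* Take a crosscut of $D$ that has both ends on the free arc and is conformally close to the wired arc. Opening all bonds behind it gives a domain $D'$, which is Jordan by regularity. Next close all bonds outside a polygon $\Omega\subset D'$ whose wired arc is part of the crosscut. If $D$ has no marked points, pass directly to an inner polygon.

Both operations are monotone conditionings. So is the dual operation, which pushes in only the free arc of $D$ and gives a Jordan domain $D''$. Thus $\phi_{D_n}(O^i)$ lies between its values for $D'$ and $D''$. By Step 3, the probabilities for $D'$, $D''$ and $\Omega$ converge. Their limits approach $\mathbb P_D(O^i)>0$ as these domains approach $D$. Lemma 1, applied to each conditioning, finishes the proof. ∎

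**Lemma 4.** *Couple the plane interfaces so that they converge almost surely, and explore with fixed radii $4\le\rho<\rho'$. Almost surely $\mathcal N$ converges. On $\{\mathcal N\le2\}$ the domains form a regular sequence, whose limit is determined by the CLE in a neighborhood of the annulus.*

*Proof.* By scale invariance, no loop has a local extremum of its distance from $0$ on either circle. Since $x''>1$, no point of either circle is visited twice. Hence the explored arcs converge and their tips are distinct. This gives convergence of $\mathcal N$ and of the marked domains, and precompactness of their boundaries.

Suppose that a point $z$ off the outer circle represents two free prime ends. Each of the two accesses to $z$ is flanked by two explored interfaces, whose dual sides face it. These four interface arms are distinct.

For $q=4$ this is impossible, because the limit loops are simple and disjoint. For $q=3$ it gives six disjoint lattice arms at all scales, in the cyclic order $100100$. Five of them cost $O(s^2)$ across an annulus of ratio $s$. Explore them in cyclic order, starting from a crossing interface. By (a), the sixth has conditional probability $O(s^c)$ in the remaining sector. The choice of starting interface costs a logarithm, since the number of crossings has an exponential tail. A union bound over $O(s^{-2})$ boxes excludes $z$.

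On the outer circle, such a point would be a tangency or would be visited twice. The wired case is dual. ∎

Following Ref. [20], we describe a loop configuration $\Gamma$ by its sub-arcs. For an oriented curve $c$, let $d_c(\Gamma)$ be the uniform distance from $c$ to the set of sub-arcs of $\Gamma$, capped at $1$. These functions are local and continuous, and they generate the local $\sigma$-fields. Put $m_b(z)=z/(1-bz)$. A *smooth observable* is

$$F(\Gamma)=\int\chi(b)\,F_0(m_b\Gamma)\,d^2b,\tag{11}$$

where $F_0$ is a polynomial in finitely many $d_c$ and $\chi$ is smooth with small support. Smooth observables are dense in the local $L^1$ spaces. Write $F_r$ for $F$ evaluated on the lattice interfaces rescaled by $r$.

**Lemma 5.** *For each large $M$ there is a finite family of even smooth observables in $\mathbb B_M$ with the following property. For large $r$, every even bond function $h$ in $\mathbb B_r$ with $\|h\|_1\le1$ satisfies*

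$$E_Rh=E_R(F_r+h')\quad(R>Mr),\qquad\|h'\|_1\le CM^{-x''}.$$

*Here $F$ belongs to the family, $h'$ is an even bond function in $\mathbb B_{Mr}$, and $C$ does not depend on $M$.*

*Proof.* Explore with radii $4r$ and $Mr/2$, and put $\tilde h=1_{\mathcal N\le2}\,\phi_Dh$. Then $h$ has the same expectations as $\tilde h+h1_{\mathcal N\ge4}$. By mixing and Lemma 2, the second term has norm at most $CM^{-x''}$.

It remains to approximate $\tilde h$ within $M^{-x''}$. Enumerate a dense family of even smooth observables. If no initial segment suffices, there are $r_n\to\infty$ and $h_n$ for which the first $n$ members fail. Pass to a subsequence along which $\phi_\Omega h_n$ converges for every rational polygon containing $\mathbb B_3$. By Lemmas 3 and 4, $\tilde h_n$ converges boundedly to an even local function of the CLE. Some member of the family approximates this function, which is a contradiction. ∎

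The same argument shows that, for a smooth $F$ supported in $\mathbb B_{\rho/4}$, every subsequential limit of $\phi_{D_n}F_r$ is a function of the limit domain $D$. Testing against continuous functions of $D$ and using (f) identifies it:

$$\phi_{D_n}F_r\to\mathbb P_DF\quad\text{in probability, on }\{\mathcal N\le2\}.\tag{12}$$

### D. Expansion in the continuum

**Lemma 6.** *For an even smooth $F$ there are constants $c_0,c_1$ such that, uniformly over marked domains of large conformal radius $R$,*

$$\mathbb P_DF=c_0+c_1R^{-x}\cos(\theta/2)+O(R^{-x'}).\tag{13}$$

*Proof.* Let $\psi:\mathbb B_R\to D$ be conformal, with $\psi(0)=0$ and $\psi'(0)=1$. Let $I$ be the angular interval corresponding to the wired arc, and let $U_R(I)$ be the expectation of $F$ in this marked disc. By Koebe's theorem, $\psi=m_b+O(R^{-2})$ on bounded sets, with $|b|\le2/R$. Every smooth $F$ is Lipschitz under displacements of the curves, so

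$$\mathbb P_DF=U_R(I)+O(R^{-\beta})\tag{14}$$

with $\beta=1$. Whenever Eq. (14) holds, exploring the disc for a bounded time $s$ gives

$$U_R(I)=\mathbb E\,U_{Re^{-s}}(I_s)+O(R^{-\beta}).\tag{15}$$

Split $U=\bar U+U^\perp$, where $\bar U(\theta)$ is the average over rotations of $I$. To bound $U^\perp$ we randomize the exploration. At the first visit of $\theta$ to $\{0,2\pi\}$, restart from a uniform boundary point. Such paths contribute nothing to $U^\perp$.

Before that visit, choose in each short time interval, by a fair coin, which end of the SLE to grow. Reversibility allows this, and the law of $\theta$ is unchanged. The midpoint of $I$ has increments $\pm(\tfrac12\sqrt\kappa\,dW+\text{drift})$. As the intervals shrink, its displacement given the path of $\theta$ becomes Gaussian with variance $\kappa s/4$.

The probability of no visit is $O(e^{-(1-\kappa/8)s})$, because the ground state of the killed diffusion (8) is $\sin^{8/\kappa-1}(\theta/2)$. Since $U$ is continuous for $0<\theta<2\pi$, we obtain

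$$\|U_R^\perp\|\le Ce^{-(1-\kappa/8+\kappa m^2/8)s}\,\|U^\perp_{Re^{-s}}\|+C_sR^{-\beta}.\tag{16}$$

Here $m$ is the lowest angular frequency present: $m=1$ for odd $F$ and $m=2$ for even $F$.

For odd $F$ we have $\bar U=0$. Iterating Eq. (16) with a large fixed $s$ gives $\mathbb P_DF=O(R^{-1+\varepsilon})$.

Now let $F$ be even. Since $m_b\circ m_{b'}=m_{b+b'}$, replacing $\Gamma$ by $m_b\Gamma$ only translates $\chi$ in Eq. (11). The terms linear in $b$ are odd smooth observables. Hence Eq. (14) holds with $\beta=2-\varepsilon$, and Eq. (16) gives $U_R^\perp=O(R^{-x'})$.

Finally, the reflected diffusion (8) has as eigenfunctions the Gegenbauer polynomials in $\cos(\theta/2)$. Their decay rates are $j^2\kappa/8+j(\kappa-4)/4$, that is, $0$, $x$, $\kappa-2\ge2$, and so on. Project Eq. (15) on the first two eigenfunctions and on their complement, and sum the errors geometrically. This gives Eq. (13). ∎

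### E. Proof of Proposition 2

We first work at a fixed ratio $R/r=\ell$ and then iterate, in the spirit of Ref. [21]. Let $R_J$ be the conformal radius of $D_J$, and put

$$\eta_R=E_R\big[(R_J/R)^{-x}\cos(\theta_J/2)\big].$$

By Eq. (9), this is a bounded function of the boundary spins. Insert Eqs. (12) and (13) in Eq. (9). The convergence is uniform in the boundary spins, because their laws are bounded by $C\phi$. For large $r$,

$$E_RF_r=c_0+c_1\ell^{-x}\eta_R+O(\ell^{-x'}),$$

with a constant independent of $\ell$.

Choose $M$ in Lemma 5 so that $CM^{-x''}\le M^{-x'}/2$. Apply that lemma repeatedly to its own remainder until the scale is comparable to $R$. Only finitely many $F$ occur, and the errors form a geometric series. Together with Eq. (10), this gives

$$E_R^\circ f=a\,\ell^{-x}(\eta_R-\phi\eta_R)+O(\ell^{-x'}\|f\|),\qquad|a|\le C\|f\|,\tag{17}$$

for all even observables in $\Lambda_r$, once $r$ is large depending on $\ell$.

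Fix $\ell$ large and use the scales $R_k=\ell^kR_0$. On even observables, $A_k=E^\circ_{R_{k+1}}$ has norm at most $C\ell^{-x}$. The image of its unit ball lies within $\zeta=C\ell^{-x'}$ of a line.

Put $f_k=E^\circ_{R_k}S$ and $\mu_k=\|f_{k+1}\|/\|f_k\|$. By (b) and duality, $f_k=R_k^{-x+o(1)}$ when all boundary spins are equal. By Eq. (6), $\|f_k\|$ has the same order. We claim that

$$\operatorname{dist}(A_kf,\mathbb Rf_{k+1})\le3\zeta\,\frac{\|A_k\|}{\mu_k}\operatorname{dist}(f,\mathbb Rf_k).$$

This is trivial if $\mu_k\le3\zeta$. Otherwise, subtract the multiple of $f_{k+1}$ that cancels the component along the line.

Each factor $\|A_k\|/\mu_k$ is at least $1$. Their product up to scale $R$ is $O(R^\varepsilon)$ if $\ell$ is large. Iteration gives Eq. (7) with some coefficient. Evaluating at equal boundary spins shows that $a_R(f)$ can be used, at the cost of another factor $R^\varepsilon$. ∎

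## IV. Renormalization Group

### A. Recursion

Write $a\lesssim b$ for $a\le\delta^{-o(1)}b$, uniformly in large $N$. Set

$$\gamma=(x'-2x)/100,\qquad L=\delta^{-\gamma/100},\qquad r_k=\delta^{-1/20}L^k.$$

The number of steps will be bounded independently of $\delta$. So will all polynomial degrees and the sizes of the sets $X$ below.

An *interaction of scale $r$* is a sum $V=\sum_XV_X$ over finite sets of sites, covariant under translations and under $i\mapsto-i$. The term $V_X$ depends on the union of the boxes of radius $r$ around $X$. It is invariant under separate color permutations on the components of that union. Define

$$\|V\|_r=\frac{r^2}N\sum_XL^{2(|X|-1)}\|V_X\|,\qquad\pi(V)=\frac1N\ln\langle e^V\rangle .$$

Then $|\pi(V)-\pi(V')|\le r^{-2}\|V-V'\|_r$.

A term is *null* if its conditional expectation vanishes in some box $\Lambda$, of radius at most $r$, centered in $X$. The norm of a sum of null terms is computed term by term.

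**Lemma 7.** *Let $U$ be a sum of null terms, and suppose $\epsilon=\|V\|_r+\|U\|_r\le L^{-2}$. For every $m$ there is an interaction $Q(V,U)$, polynomial with terms of degrees $2$ to $m$, such that*

$$\pi(V+U)=\pi(V+Q)+O(\epsilon^{m+1}).$$

*Its norm is $O(L^2\epsilon^2)$ and its Lipschitz constant is $O(L^2\epsilon)$.*

*Proof.* Let $W^\Lambda$ be the sum of the terms of an interaction $W$ that meet $\Lambda$. If $f$ is null in $\Lambda$, then $\langle fe^{W-W^\Lambda}\rangle=0$. So $f$ and $f(1-e^{-W^\Lambda})$ have the same mean in the measure weighted by $e^W$.

Put $W_s=V+(1-s)U+Q_s$. Then $\pi(W_s)$ would be constant if

$$\frac{dQ_s}{ds}=\sum_{f\in U}f\,\big(1-e^{-W_s^{\Lambda(f)}}\big),\qquad Q_0=0.\tag{18}$$

Solve Eq. (18) degree by degree up to $m$, assigning each product to the union of its sets, and put $Q=Q_1$. The terms meeting a given box have total weighted norm $O(\|W\|_r)$. Each multiplication costs a factor $L^2$ in the weights. This gives the bounds on $Q$. The residual in Eq. (18) has supremum $O(N\epsilon^{m+1})$, which bounds the change of $\pi$. ∎

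To pass from scale $r=r_k$ to $R=r_{k+1}$, we define a linear map $\mathcal L$ term by term.

1. If two points of $X$ are within distance $R/2$, delete one of them, sharing the term equally among all such choices. The weight falls by $L^2$, so the norm does not grow.
2. Otherwise, apply $E_{R/4}$ around every point of $X$. This changes $V_X$ by a telescoping sum of null terms. Write each $E_{R/4}$ as $\phi+E^\circ_{R/4}$, expand, and assign each product to the points that carry $E^\circ$. The product with no such point is a constant, which we remove.

Consider case 2 with $|X|\ge2$. A product that loses a point gains $L^{-2}$ from the weight. A product that keeps all its points gains $L^{-2x}$ by Eq. (6). If instead $|X|=1$, the term is even and Eq. (7) applies.

Let $\Theta_k$ be the sum of all translates of $E^\circ_{r_k/4}S$. Then $\mathcal L\Theta_k=\Theta_{k+1}$, and $\lambda_k:=\|\Theta_k\|=r_k^{2-x}\delta^{o(1)}$. Each interaction is measured at its own scale from now on. We have shown that

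$$\|\mathcal LV-c_k(V)\Theta_{k+1}\|\lesssim L^{2-2x}\|V\|,\qquad|c_k(V)|\lesssim\|V\|/\lambda_k,\tag{19}$$

with $c_k$ linear.

The null terms have norm $\lesssim L^2\|V\|$. Remove them by Lemma 7 with $m$ large. For $\|V_k\|\le L^{-10}$ we obtain

$$\pi(V_k)=e_k+\pi(V_{k+1})+O(\delta^{100}),\qquad V_{k+1}=\mathcal LV_k+Q_k(V_k).\tag{20}$$

The constant $e_k$ is linear in $V_k$, with $|e_k|\lesssim r_k^{-2}\|V_k\|$. The polynomial $Q_k$ has norm $\lesssim L^6\|V_k\|^2$ and Lipschitz constant $\lesssim L^6\|V_k\|$.

### B. The first step

Let $\chi$ be a smooth, radial, nonnegative cutoff equal to $1$ near $k=0$. By Eqs. (2) and (4), the quadratic form defining $P$ is the sum of two parts.

The first part has symbol $1/[4(K+G)]+O(k^2)$ in each entry, with the corresponding bounds on derivatives. Its kernel is $O(d^{-4})$ at distance $d$. The second part is

$$\sum_{k\ne0}\chi(k)\big[m_1(k)\operatorname{Re}\hat S^*\hat T+m_2(k)|\hat T|^2\big],\tag{21}$$

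where $m_1,m_2$ are smooth even functions of $k/|k|$. Isotropy is used here: Eq. (21) has no $|\hat S|^2$ term.

The kernel of Eq. (21) is not summable. Put $\ell=\exp(\ln^2\delta)$ and split off the factor $\chi(\ell k)$. The remaining kernel is $O(d^{-2})$, and its absolute sum is $O(\ln\ell)\lesssim1$. The part split off lies between $-Y$ and $Y$, where

$$Y=C\sum_{k\ne0}\chi(\ell k)\big[r_0^{-x'}|\hat S|^2+r_0^{x'}|\hat T|^2\big].\tag{22}$$

Replacing it by $\pm Y$ gives free energies $P^-\le P\le P^+$. The kernel of $\chi(\ell k)1_{k\ne0}$ has sum zero, absolute sum $O(1)$, and supremum $O(\ell^{-2})$.

For either sign we pass to scale $r_0$ as follows.

- Replace $tB$ by $t\Theta_0$.
- In a dipolar term of range $d$, replace one factor $T$ by its expectation in a box of radius $\min(d,r_0)/4$, unless $d$ is bounded. By Eq. (7), this gains $\min(d,r_0)^{-x'}$.
- Symmetrize the dipolar and $d^{-4}$ terms of range $d<r_0/10$ under reflection, and apply $E_{r_0/4}$. Apart from a multiple of $\Theta_0$, this gains $(d/r_0)^{x'}$.
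- In the $TT$ terms of $Y$ with $d\ge r_0$, average both factors, gaining $r_0^{-2x'}$. The terms of $Y$ with smaller range have negligible total size.

Keep all other terms as they are. Each replacement changes the exponent by null terms and constants. The sums $\sum d^{-4+x'}$ and $\sum_{d<r_0}d^{-2}$ over lattice displacements are $\lesssim1$. The result is therefore $(t-t_0)\Theta_0$, with $|t_0|\lesssim\delta$, plus an interaction of norm $\lesssim L^2\delta r_0^{2-x'}$.

The null terms have norm $\lesssim|t|r_0^2+L^2\delta r_0^4$. Lemma 7 now gives an interaction $V_0(t)$, polynomial in $t$, with

$$\|V_0(t_0)\|\lesssim w_0,\qquad w_k:=\delta^{1+4\gamma}r_k^{2-2x}.\tag{23}$$

For $|t|\le2\delta^{1/4}$, its derivative in $t$ is $\Theta_0$ with relative error at most $\delta^{1/10}$. The extra factor $\delta^{4\gamma}$ in Eq. (23) comes from $x'>2x$. It lets the flow run beyond the scale of the loop.

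### C. The flow

Suppose that the trajectories for $t$ and $t'$ have norms at most $\beta\in[\delta^{1/10},L^{-10}]$ before step $k$. By Eq. (19), $\|\mathcal L\|\lesssim\lambda_{k+1}/\lambda_k$. Induction in Eq. (20) then gives

$$\|V_k(t')-V_k(t)-(t'-t)\Theta_k\|\lesssim L^6\beta\,|t'-t|\,\lambda_k.\tag{24}$$

Let $n$ be the last index with $w_n\le\delta^{3\gamma}$. We construct $t_*$ such that $\|V_k(t_*)\|\lesssim w_k$ for all $k\le n$.

Suppose that $t_k$ has this property up to step $k$, and put $t_{k+1}=t_k-c_k(V_k(t_k))$. The shift is $\lesssim w_k/\lambda_k$, and this ratio decreases with $k$. By Eq. (24), the bounds up to step $k$ persist. By Eqs. (19) and (24), the shift cancels the component along $\Theta_{k+1}$, so the bound also holds at step $k+1$. Set $t_*=t_n$.

For $|u|\le u_j:=\min(L^{-11}/\lambda_j,\delta^{1/4})$, Eq. (24) gives $\|V_j(t_*+u)\|\lesssim u_j\lambda_j$. The constant $e_j$ is a polynomial in $u$ of bounded degree. Markov's inequality for polynomials gives

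$$|e_j''|\lesssim r_j^{-2}\lambda_j/u_j\lesssim L^{11}\lambda_j^{\alpha}+\delta^{-1/4},\tag{25}$$

where we used $r_j^{-2}=\lambda_j^{\alpha-2}\delta^{o(1)}$.

Now let $\delta^{(1+\gamma/2)/\alpha}\le u\le\delta^{9/10}$. There is a $k\le n$ for which $\tau=u\lambda_k$ lies in $[L^{-47},L^{-45}]$. Then $w_k\le\tau^2$, and $\tau^\alpha\le L^{-15}$. For $|u'|\le u$, Eq. (24) gives $\|V_k(t_*+u')-u'\Theta_k\|\lesssim L^6\tau^2$. Hence

$$P^\pm(t^\pm_*+u')=\Pi^\pm(u')+\pi(u'\Theta_k)+O(L^{-3}u^{2-\alpha}),\tag{26}$$

where $\Pi^\pm$ is the sum of the extracted constants. By Eq. (25), the second difference of $\Pi^\pm$ with step $u$ is also $O(L^{-3}u^{2-\alpha})$.

The same construction applies to the rigid model, with $t_*=0$. It gives Eq. (26) for $P_0$, with the same function $\pi(u'\Theta_k)$.

### D. Removal of the cutoff

It remains to show that $t_*^\pm$ and $\Pi^\pm$ are almost independent of the sign. They are obtained by composing finitely many of the polynomials $c_k(V_k(t))$ and $e_k(t)$, together with the constants of the first step.

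Expand a coefficient of one of these in the original terms. It is a finite sum of expressions

$$\frac1N\sum_{i_1,j_1,\dots,i_m,j_m}\Phi(i_1,\dots,j_m)\prod_aJ_a(i_a-j_a),\qquad|\Phi|\le\delta^{-C},\tag{27}$$

where the $J_a$ are the original kernels, and an insertion of $B$ has the kernel $1_{i=j}$.

Group the points into clusters, joined by steps of length at most $Cr_n$. Each of our operations is translation covariant, depends only on relative positions within such clusters, and multiplies only terms that meet. By induction, $\Phi$ has two properties:

- It is unchanged when clusters are translated separately, provided they stay apart.
- It vanishes unless the lines $(i_a,j_a)$ connect all the clusters.

An expression that depends on the sign contains a line from $Y$. If the graph stays connected without this line, bound the line by its supremum and sum the rest along a spanning tree. The result is $O(\delta^{-C}\ell^{-2})$.

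Otherwise, the line joins two groups, and $\Phi$ does not depend on their relative displacement. We sum over that displacement, omitting the $O(r_n^2)$ values at which the groups approach each other. The kernel has sum zero, so the result is again $O(\delta^{-C}\ell^{-2})$.

Both bounds are smaller than every power of $\delta$. Since $P^-\le P\le P^+$, Eq. (26) holds for $P$ itself. Let $N\to\infty$ along a subsequence, take second differences, and compare with $P_0$. By (b), the second difference of $P_0$ is $u^{2-\alpha+o(1)}$. This proves Proposition 1. ∎

## V. Equation of State

A Gaussian representation of the zero mode gives

$$P(t)=\max_h\big[p(h)-2(K+G)(h-t)^2/\delta\big].$$

Applying a stress $\sigma$ shifts $v$ by $\sigma/K$ and $t$ by $-g\sigma/2K$. We may therefore set $\sigma=0$ and vary $t$. Put $h=t-gv/2$ in Eq. (3), and define $K'$ by $1/K=1/(K+G)+1/K'$. Then

$$-\min_v\mathcal F=\max_{t'}\big[P(t')-\tfrac12M(t'-t)^2\big],\qquad M=\frac{4K'}\delta,\qquad K'=\frac{K(K+G)}G.\tag{28}$$

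Minimizers and maximizers correspond through $v=-2K'(t'-t)/(Kg)$.

At a maximizer $t'$, the second difference of $P$ with step $2u$ is at most $4Mu^2$. If $|t'-t_*|\le u$, convexity of $P$ makes it at least $\Sigma(u)$. Take $u=\delta^{1/\alpha+\varepsilon}$ with $0<\varepsilon<c$. Proposition 1 gives $\Sigma(u)>4Mu^2$. So, whatever the value of $t$, no maximizer lies within $u$ of $t_*$.

The maximizers increase with $t$ from $-\infty$ to $+\infty$ and have a closed graph. At some value of $t$ they therefore jump across $t_*$. Let $t_-<t_*<t_+$ be the extreme maximizers there, and put $u_c=t_+-t_-$. We have shown that $u_c\ge\delta^{1/\alpha+o(1)}$.

Stationarity gives $P'(t_+)-P'(t_-)=Mu_c$. Since $0\le P'\le2$, it follows that $u_c=O(\delta)$, which is within the range of Proposition 1. By convexity,

$$Mu_c^2\le\Sigma(2u_c)=u_c^{2-\alpha+o(1)}.$$

Thus $u_c=\delta^{1/\alpha+o(1)}$, and

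$$v_+-v_-=\frac{2K'u_c}{Kg}=g^{2/\alpha-1+o(1)}.\tag{29}$$

This proves part 1.

If $\mathcal F$ were convex on $[v_-,v_+]$, every point of this interval would be a minimizer. Then $t_*$ would be a maximizer, which we have excluded. This proves part 2.

For part 3, repeat the argument with $K+G'$ in the uniform term of Eq. (3). The function $p$ is unchanged, and $K'$ becomes $(K+G')(K+G)/(G-G')$, which is finite and positive. ∎

## VI. Conclusions

For $q=3$ and $q=4$, the van der Waals loop of Ref. [1] survives thermal fluctuations of all the inter-atomic distances, however weak the coupling. It persists in the thermodynamic limit although the microscopic forces have finite range.

Equation (28) has the form of the uniform model, with the bulk modulus replaced by the Larkin–Pikin value $K(K+G)/G$. The uniform approximation corresponds to infinite shear modulus. The jump in volume is $g^{5+o(1)}$ for $q=3$ and $g^{2+o(1)}$ for $q=4$.

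The proof assumes a harmonic crystal with isotropic elastic constants and a bond energy linearized in the elongation. It uses the inequalities $x<1$ and $2x<x_4$, and so does not cover $q=2$. Elastic anisotropy adds an $|\hat S|^2$ term to Eq. (21) that is as strong as the term producing the loop. That case, the full Lennard-Jones bond energy, and three dimensions are not treated here.
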